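\documentclass{article}

\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{enumerate}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\var}[1]{\mathcal{#1}}
\newcommand{\alg}[1]{\mathbf{#1}}
\newcommand{\id}{\mathrm{id}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}

\title{Two-variable Maltsev conditions in general congruence
  join-semidistributive varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  We determine all the linear two-variable Maltsev conditions that hold
  in every congruence join-semidistributive variety, with no finiteness
  assumption. The criterion is combinatorial and decidable. It shows
  that these varieties, and so all congruence distributive ones, have
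  $(3+3)$-terms, which answers a question of Ol\v s\'ak. The main tool
  is a local consistency theorem for constraint satisfaction over
  infinite algebras.
\end{abstract}

\section{Introduction}

Tame congruence theory~\cite{HM} singles out six classes of locally
finite varieties according to the types they omit. Each class is
described by an idempotent Maltsev condition, and therefore makes sense
for general varieties too. Three of them appear in this paper:
\begin{itemize}
\item congruence meet-semidistributive varieties, shortly $SD(\wedge)$,
\item the smaller class of congruence join-semidistributive varieties,
  shortly $SD(\vee)$,
\item the $SD(\vee)$ varieties that are congruence $q$-permutable for
  some $q$.
\end{itemize}
Their Maltsev conditions involve chains of terms of unbounded length.
We ask which fixed systems of identities follow from such a chain,
however long it is.

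Let $[n]=\{1,\ldots,n\}$. For an $n$-ary term $f$ and $S\subseteq[n]$,
we write $f[S]$ for the binary term obtained by putting $y$ at the
positions in $S$ and $x$ at the other positions. A \emph{two-variable
condition} is a finite set of term symbols, all required to be
idempotent, together with finitely many identities $f[S]=g[T]$. This
includes the identities $f[S]=x$, since $x=f[\emptyset]$. Majority, near
unanimity, Maltsev, J\'onsson and cube terms are all given by such
conditions, and so is the following result.

\begin{theorem}[\cite{KKVW}]
  \label{glued}
  A locally finite variety is $SD(\wedge)$ if and only if it has an
  idempotent ternary term $w_3$ and an idempotent 4-ary term $w_4$ such
  that $w_3[\{i\}]=w_4[\{j\}]$ for all $i\in[3]$, $j\in[4]$.
\end{theorem}

The proof views the identities as a constraint satisfaction problem over
a finite free algebra and applies the bounded width theorem of Barto and
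Kozik~\cite{BK}. Methods of this kind~\cite{Kozik} eventually gave the
complete list of two-variable conditions valid in all locally finite
$SD(\wedge)$ varieties, see Brady~\cite{Brady} and Dragani\'c,
Markovi\'c, Uljarevi\'c and Zahirovi\'c~\cite{DMUZ}.

For general varieties there are only individual results. Mar\'oti and
McKenzie~\cite{MM} found weak near unanimity terms in all congruence
distributive varieties. Ol\v s\'ak found a weakest non-trivial
idempotent condition~\cite{Weakest}, and a Siggers term in every variety
with a non-trivial congruence identity~\cite{Loop}. Barto, Kozik, Tan
and Valeriote~\cite{BKTV} studied local consistency over infinite
algebras with a near unanimity term.

Our starting point is Ol\v s\'ak's paper~\cite{Olsak} on $SD(\wedge)$
varieties. It introduces \emph{$(m_1+m_2)$-terms}, which are idempotent
terms $f,g_1,g_2$ of arities $m_1+m_2$, $m_1$, $m_2$ such that
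$$
f[\{i\}]=g_1[\{i\}]\quad(i\in[m_1]),\qquad
f[\{m_1+i\}]=g_2[\{i\}]\quad(i\in[m_2]).
$$
Such terms imply $SD(\wedge)$. Ol\v s\'ak proved that every $SD(\wedge)$
variety has $(3+m)$-terms for some $m$, and that $(2+m)$-terms may be
missing even in a congruence distributive variety. He proposed
$(3+3)$-terms as a strong Maltsev condition for $SD(\wedge)$, and asked
first about the following test case.

\begin{question}[\cite{Olsak}]
  \label{cd-question}
  Does every congruence distributive variety have $(3+3)$-terms?
\end{question}

The answer is positive. It comes out of a complete description of the
two-variable conditions implied by $SD(\vee)$.

\subsection{Congruence join-semidistributivity}

A variety is $SD(\vee)$ if the congruence lattices of its members
satisfy the implication
$$
\alpha\vee\beta=\alpha\vee\gamma
\quad\Longrightarrow\quad
\alpha\vee\beta=\alpha\vee(\beta\wedge\gamma).
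$$
Every congruence distributive variety is $SD(\vee)$. We use the
following characterization.

\begin{theorem}[Theorem 9.11 of \cite{HM}, Theorem 8.14 of \cite{KK}]
  \label{sd-terms}
  A variety is $SD(\vee)$ if and only if it has ternary terms
  $d_0,\ldots,d_n$ such that $d_0(x,y,z)=x$, $d_n(x,y,z)=z$ and, for
  $0\leq i<n$,
  \begin{align*}
    d_i(x,y,y)&=d_{i+1}(x,y,y),\quad d_i(x,y,x)=d_{i+1}(x,y,x)
      &&\text{if $i$ is even},\\
    d_i(x,x,y)&=d_{i+1}(x,x,y)
      &&\text{if $i$ is odd}.
  \end{align*}
\end{theorem}

These terms are idempotent. Hence a variety stays $SD(\vee)$ when we
keep only its idempotent terms. The same is true of
$q$-permutability~\cite{HagemannMitschke}.

\subsection{Rankings}

Let $\Sigma$ be a two-variable condition. A \emph{ranking} of $\Sigma$
assigns to every $n$-ary symbol $f$ a non-empty \emph{support}
$E_f\subseteq[n]$ and a function $\rho_f\colon 2^{[n]}\to[-1,1]$ so that
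\begin{enumerate}[(R1)]
\item $\rho_f(E_f)=1$, and $\rho_f(S)=\rho_f(S\cap E_f)$ for all $S$,
\item $\rho_f([n]\setminus S)=-\rho_f(S)\neq0$ for all $S$,
\item $\rho_f(S)<\rho_f(T)$ whenever $S\subsetneq T\subseteq E_f$,
\item $\rho_f(S)=\rho_g(T)$ whenever $f[S]=g[T]$ is an identity of
  $\Sigma$.
\end{enumerate}
A \emph{weak ranking} is defined in the same way, except that (R3) is
replaced by the requirement that $-1<\rho_f(S)<1$ whenever
$\emptyset\neq S\subsetneq E_f$.

\begin{theorem}
  \label{main}
  Let $\Sigma$ be a two-variable condition.
  \begin{enumerate}[(i)]
  \item $\Sigma$ holds in every $SD(\vee)$ variety if and only if it has
    a ranking.
  \item $\Sigma$ holds in every $SD(\vee)$ variety that is
    $q$-permutable for some $q$ if and only if it has a weak ranking.
  \end{enumerate}
\end{theorem}

Both criteria are decidable. Once the supports and the signs are chosen,
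what remains is a finite system of linear equations and inequalities.

\begin{corollary}
  \label{symmetric}
  For every $N\geq3$, every $SD(\vee)$ variety has idempotent terms
  $t_3,\ldots,t_N$, where $t_n$ is $n$-ary, such that
  $$
  t_m[S]=t_n[T]\quad\text{whenever}\quad |S|=|T|<\min(m,n)/2.
  $$
\end{corollary}
\begin{proof}
  Take full supports. Put $\rho_{t_n}(S)=-1+|S|/N$ if $|S|<n/2$, or if
  $|S|=n/2$ and $1\notin S$. Define the other values by (R2). This is a
  ranking.
\end{proof}

The triple $(t_6,t_3,t_3)$ answers Question~\ref{cd-question}, and
$t_3,t_4$ satisfy the identities of Theorem~\ref{glued}. For odd $n$,
the term $t_n$ is symmetric on all two-valued inputs; Zhuk~\cite{Zhuk}
obtained such terms in finite algebras from weak near unanimity terms.
We also see that a single strong Maltsev condition lies between
$SD(\vee)$ and $SD(\wedge)$. This conflicts with the argument of the
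preprint~\cite{Moorhead}, and we locate the discrepancy in
Section~\ref{further-work}.

The list in Theorem~\ref{main}(i) is shorter than the locally finite
one. By~\cite{JMMM}, every locally finite $SD(\wedge)$ variety has an
idempotent 4-ary term $t$ for which $t[S]$ is the same for all
$$
S\in\bigl\{\{1\},\{2\},\{3\},\{4\},\{2,3\},\{2,4\},\{3,4\}\bigr\}.
$$
In a ranking, all four singletons would have the same rank, so the
support would be $[4]$, and then $\{2\}\subsetneq\{2,3\}$ would violate
(R3). Therefore this condition fails in some $SD(\vee)$ variety, and it
does not characterize $SD(\wedge)$ in general. It does have a weak
ranking, with all seven sets of rank $-1/2$.

\subsection{Mixing instances}

The terms in Theorem~\ref{main} come from a result that is not limited
to two variables.

An \emph{instance} $I$ has a finite set $V$ of variables, a non-empty
domain $D_v$ for every $v\in V$, and finitely many constraints. A
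constraint $C$ consists of a tuple $(v_1,\ldots,v_k)$ of variables, with
repetitions allowed, and a relation
$R_C\subseteq D_{v_1}\times\cdots\times D_{v_k}$. We always require
$R_C$ to be \emph{subdirect}, that is, to project onto each factor.

A \emph{step} is a triple $(C,i,j)$, where $i\neq j$ are positions of
$C$. It leads from $v_i$ to $v_j$, and its relation is the projection of
$R_C$ to the coordinates $i,j$. A \emph{walk} is a sequence of steps,
each starting at the variable where the previous one ends, in which a
step $(C,i,j)$ is never directly followed by a step $(C,j,j')$. The
relation of a walk is the composition of the relations of its steps. A
walk from $u$ to $v$ is \emph{full} if its relation is $D_u\times D_v$.
By subdirectness, a walk with a full subwalk is full. The instance is
\emph{mixing} if, for some $\ell\geq1$, all walks of length $\ell$ are
full.

\begin{theorem}
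  \label{mixing}
  Let $\var V$ be an $SD(\vee)$ variety and $I$ a mixing instance with
  finite domains. Suppose that every $D_v$ is a subset of an algebra
  $\alg A_v\in\var V$, and every $R_C$ is contained in a subuniverse
  $P_C\leq\alg A_{v_1}\times\cdots\times\alg A_{v_k}$. Then there are
  $a_v\in A_v$ such that $(a_{v_1},\ldots,a_{v_k})\in P_C$ for every
  constraint $C$.
\end{theorem}

For finite algebras, statements of this kind belong to the theory of
bounded width~\cite{BK,Kozik}. For one variable and one binary
constraint, the theorem is a case of Ol\v s\'ak's loop
theorem~\cite{Loop}. It does not extend to $SD(\wedge)$ varieties, since
these need not have a Siggers term~\cite{Loop}.

\subsection{Outline}

Section~\ref{trees} shows that, over an $SD(\vee)$ variety, a labeling
of a suitable infinite tree can be changed at the root by changing only
finitely many labels. In Section~\ref{solving} we apply this to the
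universal cover of an instance, with endomorphisms of free algebras as
labels. We then compose all translates of the changed labeling along an
ordering of the free group, and obtain Theorem~\ref{mixing}.
Section~\ref{to-terms} derives terms from rankings, and
Section~\ref{counterexamples} constructs the varieties that show that
rankings are necessary. Section~\ref{further-work} concerns what we do
not settle, in particular the case of $SD(\wedge)$.

\section{Labelings of trees}
\label{trees}

Fix a variety $\var V$ with terms $d_0,\ldots,d_n$ as in
Theorem~\ref{sd-terms}. A \emph{tree system} consists of the following
data.
\begin{itemize}
\item A rooted tree, possibly infinite, with a finite bound $N$ on the
  number of children of a node.
\item An algebra $\alg M_w\in\var V$ for every node $w$.
\item For every node $w$ with children $w_1,\ldots,w_k$, a subuniverse
  $$S_w\leq\alg M_w\times\alg M_{w_1}\times\cdots\times\alg M_{w_k}$$
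  that projects onto $M_w\times M_{w_i}$ for each $i$. If $k=0$, then
  $S_w=M_w$.
\end{itemize}
A \emph{labeling} $\bar x$ chooses $x_w\in M_w$ for every node so that
$(x_w,x_{w_1},\ldots,x_{w_k})\in S_w$ for all $w$. Two labelings are
\emph{almost equal} if they differ at finitely many nodes.

\begin{lemma}
  \label{tree-lemma}
  Let $\bar x$ be a labeling of a tree system with root $r$. For every
  $b\in M_r$ there is a labeling that is almost equal to $\bar x$ and
  has the value $b$ at $r$.
\end{lemma}
\begin{proof}
We use induction on $N$, the case $N=0$ being trivial. Let $T_w$ be the
tree system formed by $w$ and its descendants. Its labelings are closed
under the operations of $\var V$, applied node by node. Every element of
$M_w$ is the value at $w$ of some labeling of $T_w$, which can be built
from the top down.

Let $K$ be a finite subtree of $T_w$ containing $w$. The set $\Phi$ of
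the nodes outside $K$ whose parent is in $K$ is called a \emph{cut} of
$T_w$. It is finite, and $T_w$ is the disjoint union of $K$ and the
trees $T_u$, $u\in\Phi$. So we can replace a labeling on each $T_u$,
$u\in\Phi$, by any labeling of $T_u$ with the same value at $u$. We call
this \emph{relabeling below the cut}.

\begin{claim}
  \label{two-parts}
  Let $\bar p$ be a labeling of $T_w$ and $b\in M_w$. There are a
  labeling $\bar q$ of $T_w$ with $q_w=b$ and a cut
  $\Phi=\Phi_1\cup\Phi_2$ such that
  \begin{enumerate}[(a)]
  \item $\bar q$ agrees with $\bar p$ on $\Phi_1$,
  \item for every labeling $\bar p'$ of $T_w$ and every $c\in M_w$, some
    labeling with the value $c$ at $w$ agrees with $\bar p'$ on
    $\Phi_2$.
  \end{enumerate}
\end{claim}
Remove from $T_w$ the $N$-th child of every node that has one, together
with its descendants, and project the relations accordingly. The result
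is a tree system $T'$ with the bound $N-1$. By the induction hypothesis,
$T'$ has a labeling with the value $b$ at $w$ that is almost equal to
the restriction of $\bar p$. Extend it to a labeling $\bar q$ of $T_w$.
Let $K$ be a finite subtree of $T'$ containing $w$ and all the nodes of
$T'$ at which $\bar p$ and $\bar q$ differ. Let $\Phi$ be the
corresponding cut of $T_w$, and put $\Phi_1=\Phi\cap T'$,
$\Phi_2=\Phi\setminus T'$. Then (a) holds.

The nodes of $\Phi_2$ are $N$-th children, so no two of them have the
same parent. For (b), we label $T_w$ from the top down, starting with
$c$. When we reach a node with a child in $\Phi_2$, we give this child
its value in $\bar p'$. This is possible because the relation projects
onto the product of the two algebras. The claim is proved.

Say that $a,c\in M_w$ \emph{merge} if they are the values at $w$ of two
almost equal labelings of $T_w$. If the values of two labelings of $T_w$
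merge at every node of a cut, then their values at $w$ merge too, by
relabeling below the cut.

\begin{claim}
  \label{merging}
  For every node $w$, any two elements of $M_w$ merge.
\end{claim}
We show by induction on $i$ that $d_i(a,b,a)$ and $d_i(a,b,c)$ merge for
all nodes $w$ and all $a,b,c\in M_w$. For $i=0$ the two elements are
equal, and $i=n$ gives the claim.

Assume the statement for some $i<n$. Take a labeling $\bar p$ of $T_w$
with $p_w=a$. Claim~\ref{two-parts} gives a cut $\Phi_1\cup\Phi_2$ and a
labeling $\bar z$ with $z_w=c$ that agrees with $\bar p$ on $\Phi_1$. It
also gives a labeling $\bar y$ with $y_w=b$ that agrees on $\Phi_2$ with
$\bar z$ if $i$ is even, and with $\bar p$ if $i$ is odd. Compare the
labelings
$$
d_{i+1}(\bar p,\bar y,\bar p)\quad\text{and}\quad
d_{i+1}(\bar p,\bar y,\bar z).
$$
They agree on $\Phi_1$. At $u\in\Phi_2$, the two triples of arguments
are
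\begin{align*}
  &(p_u,z_u,p_u),\ (p_u,z_u,z_u) &&\text{if $i$ is even},\\
  &(p_u,p_u,p_u),\ (p_u,p_u,z_u) &&\text{if $i$ is odd}.
\end{align*}
On these triples $d_{i+1}$ coincides with $d_i$, so the two values merge
by the induction hypothesis. Hence the values at $w$ merge, which proves
the claim.

We return to the given labeling $\bar x$. Call $b\in M_w$ \emph{good} if
it is the value at $w$ of a labeling of $T_w$ that is almost equal to
the restriction of $\bar x$. If a labeling of $T_w$ has good values on a
cut, then its value at $w$ is good, again by relabeling below the cut.

We show by downward induction on $i$ that $d_i(b,c,x_w)$ is good for all
nodes $w$ and all $b,c\in M_w$. For $i=n$ this element is $x_w$, and
$i=0$ gives the lemma. Assume the statement for $i+1$. It suffices to
find labelings $\bar y,\bar z$ of $T_w$ with $y_w=b$, $z_w=c$, and a cut
on which
$$
d_i(y_u,z_u,x_u)=d_{i+1}(y_u,z_u,x_u).
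$$
Indeed, the labeling $d_i(\bar y,\bar z,\bar x)$ then has good values on
this cut.

If $i$ is odd, we take almost equal $\bar y,\bar z$ from
Claim~\ref{merging}, and a cut on which they agree. The triples on the
cut have the form $(y_u,y_u,x_u)$, so the equation holds.

If $i$ is even, Claim~\ref{two-parts} provides $\bar y$ agreeing with
$\bar x$ on $\Phi_1$, and $\bar z$ agreeing with $\bar x$ on $\Phi_2$.
The triples on the cut have the form $(x_u,z_u,x_u)$ or $(y_u,x_u,x_u)$,
so the equation holds again.
\end{proof}

\section{Solving mixing instances}
\label{solving}

Throughout this section, $\var V$ is an idempotent $SD(\vee)$ variety
and $I$ is an instance with finite domains. Let $\alg F_v$ be the
$\var V$-free algebra generated by $D_v$, and let $\langle R_C\rangle$
be the subuniverse of $\alg F_{v_1}\times\cdots\times\alg F_{v_k}$
generated by $R_C$. We call $I$ \emph{solvable in $\var V$} if there are
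$a_v\in F_v$ such that
$(a_{v_1},\ldots,a_{v_k})\in\langle R_C\rangle$ for every $C$.

To prove Theorem~\ref{mixing}, it is enough to show that mixing
instances are solvable. Indeed, we may discard the non-idempotent terms,
and then the homomorphisms $\alg F_v\to\alg A_v$ that fix $D_v$ send
$\langle R_C\rangle$ into $P_C$.

We use repeatedly that in idempotent algebras, the subuniverse generated
by $X\times Y$ is the product of the subuniverses generated by $X$ and
by $Y$.

\subsection{The instance of maps}

Let $\alg M_v$ be the subalgebra of $\alg F_v^{D_v}$ generated by the
inclusion $\id\colon D_v\to F_v$ and the constant maps with values in
$D_v$. It contains all constant maps, and we identify these with their
values. For a constraint $C$, let
$$
Q_C\leq\alg M_{v_1}\times\cdots\times\alg M_{v_k}
$$
be generated by $(\id,\ldots,\id)$ and $R_C$. The relations $Q_C$ are
subdirect. With the domains $M_v$ they form an instance $I^*$, which has
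the same walks as $I$. The relation of a walk in $I^*$ is a subuniverse
that contains $(\id,\id)$ and the relation of that walk in $I$.

Let $\tau_v\leq\alg M_v^2$ be generated by $(\id,\id)$ and
$D_v\times D_v$. This is a version of the familiar twin relation on
unary polynomials. Powers of binary relations are taken under
composition.

\begin{lemma}
  \label{twins}
  There is $\kappa\geq1$ such that $\tau_v^\kappa=M_v\times M_v$ for all
  $v$.
\end{lemma}
\begin{proof}
The relation $\tau_v$ is reflexive and symmetric, so its transitive
closure $\theta$ is a congruence of $\alg M_v$. By idempotence, $\tau_v$
contains all pairs of constant maps. For $d\in D_v$, let $\eta_d$ be the
kernel of the evaluation at $d$. Every map is $\eta_d$-related to a
constant map, so $\theta\vee\eta_d$ is the full congruence. Since $D_v$
is finite, join-semidistributivity shows that
$\theta=\theta\vee\bigwedge_d\eta_d$ is full too.

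Consequently, some power of $\tau_v$ contains all pairs of the finitely
many generators of $\alg M_v$. This power is a subuniverse, so it equals
$M_v\times M_v$. Higher powers are then full as well, so one exponent
serves for all $v$.
\end{proof}

\begin{lemma}
  \label{lifting}
  Let $\ell\geq1$, and consider a walk of length $\ell\kappa|V|$. If all
  its subwalks of length $\ell$ are full in $I$, then the walk is full
  in $I^*$. In particular, if $I$ is mixing, so is $I^*$.
\end{lemma}
\begin{proof}
Look at the variables visited after $0,\ell,2\ell,\ldots,\kappa|V|\ell$
steps. Some $v$ occurs at least $\kappa+1$ times among them. This gives
$\kappa$ consecutive subwalks from $v$ to $v$, each full in $I$. In
$I^*$, the relation of each of them contains $\tau_v$. By
Lemma~\ref{twins}, their concatenation is full in $I^*$.
\end{proof}

\subsection{Composing along the free group}

The next proposition and Lemma~\ref{lifting} together prove
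Theorem~\ref{mixing}.

\begin{proposition}
  \label{composition}
  If $I^*$ is mixing, then $I$ is solvable in $\var V$.
\end{proposition}
\begin{proof}
Every element of $M_v$ extends uniquely to an endomorphism of
$\alg F_v$, and we use the same name for both. The inclusion extends to
the identity. By idempotence, a constant map extends to a constant
endomorphism.

Every $(\varphi_1,\ldots,\varphi_k)\in Q_C$, applied coordinatewise,
sends $R_C$ into $\langle R_C\rangle$. Indeed, this is true for the
generators of $Q_C$, and the tuples with this property form a
subuniverse. The corresponding endomorphisms therefore \emph{preserve}
$\langle R_C\rangle$, that is, map it into itself.

\begin{claim}
  \label{one-variable}
  It suffices to find, for every $s\in V$, endomorphisms $\psi_v$ of
  $\alg F_v$, $v\in V$, such that $\psi_s$ is constant and
  $(\psi_{v_1},\ldots,\psi_{v_k})$ preserves $\langle R_C\rangle$ for
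  every $C$.
\end{claim}
Compose these families over all $s$. A composition with a constant
factor is constant, so we get constant endomorphisms that preserve all
the non-empty relations $\langle R_C\rangle$. Their values are the
required elements $a_v$.

Fix $s\in V$. Let $\Gamma$ be the bipartite multigraph whose vertices
are the variables and the constraints, with an edge joining $C$ to $v_i$
for every position $i$ of $C$. We may assume that $\Gamma$ is connected,
since identity maps can be used on the components not containing $s$.
Let $T$ be the universal covering tree of $\Gamma$. Its group $G$ of
deck transformations is a free group. It acts freely on the vertices of
$T$, and its orbits are the fibers over the vertices of $\Gamma$.

A \emph{labeling} $\bar\varphi$ of $T$ chooses $\varphi_w\in M_v$ for
every vertex $w$ over a variable $v$. We require that
$(\varphi_{w_1},\ldots,\varphi_{w_k})\in Q_C$ for every vertex over a
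constraint $C$, where $w_i$ is its neighbor along the edge over the
position $i$. Choosing $\id$ everywhere gives a labeling. Let $r$ be a
vertex over $s$.

\begin{claim}
  \label{finite-support}
  There is a labeling $\bar\varphi$ of $T$ such that $\varphi_r$ is
  constant and $\varphi_w=\id$ for all but finitely many $w$.
\end{claim}
Let all walks of length $\ell$ be full in $I^*$, and root $T$ at $r$. We
define a tree system. Its nodes are the vertices whose distance from $r$
is divisible by $2\ell$. They lie over variables, and carry the
corresponding algebras $\alg M_v$. The children of a node $w$ are its
descendants in $T$ at distance $2\ell$. Their number is bounded because
$\Gamma$ is finite. The \emph{piece} of $w$ consists of $w$ and its
descendants at distance at most $2\ell$. Let $S_w$ consist of the
labelings of this piece, restricted to $w$ and its children.

The path from $w$ to a child lies over a walk of length $\ell$, which is
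full in $I^*$. So any two values at its ends extend to the path and the
neighbors of its constraints. They extend further to the whole piece,
because the piece is a tree and the relations $Q_C$ are subdirect. For
the same reason $S_w$ is the whole algebra if $w$ has no children. Thus
we have a tree system.

Apply Lemma~\ref{tree-lemma} to the labeling by $\id$ and a constant map
at $r$. Then fill in the pieces, using $\id$ throughout every piece in
which $w$ and all its children have the label $\id$. Only finitely many
pieces remain, and each is finite. This proves the claim.

A free group has a linear order that is invariant under left
multiplication, see~\cite{CR}. Fix such an order on $G$. For a vertex
$w$ over a variable, only finitely many $g\in G$ have
$\varphi_{g^{-1}w}\neq\id$, because the action is free. Take any finite
list $g_1<\cdots<g_m$ containing all of them, and put
$$
\psi_w=\varphi_{g_1^{-1}w}\circ\varphi_{g_2^{-1}w}\circ\cdots\circ
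\varphi_{g_m^{-1}w}.
$$
The result does not depend on the list, as additional factors are
identities. We check three properties.
\begin{itemize}
\item We have $\psi_{hw}=\psi_w$ for all $h\in G$. Indeed, the list
  $hg_1<\cdots<hg_m$ can be used for $hw$, and it gives the same factors
  in the same order. So $\psi_w$ depends only on the variable $v$ under
  $w$, and we denote it by $\psi_v$.
\item Let $w_1,\ldots,w_k$ be the neighbors of a vertex $c$ over a
  constraint $C$, and use one list for all of them. For each $g$, the
  vertices $g^{-1}w_1,\ldots,g^{-1}w_k$ are the neighbors of $g^{-1}c$,
  so their labels form a tuple of $Q_C$. Hence
  $(\psi_{v_1},\ldots,\psi_{v_k})$ is a composition of maps preserving
  $\langle R_C\rangle$.
\item The endomorphism $\psi_s=\psi_r$ is constant, since we may include
  $g=1$ in the list, which contributes the factor $\varphi_r$.
\end{itemize}
Claim~\ref{one-variable} finishes the proof.
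\end{proof}

\section{Getting from rankings to terms}
\label{to-terms}

In this section we prove that the criteria of Theorem~\ref{main} are
sufficient. Let $\Sigma$ be a two-variable condition with a weak ranking
(every ranking is one). Let $\var V$ be an $SD(\vee)$ variety, which we
may assume to be idempotent.

We define an instance $I$. Its variables are the numbers in the open
interval $(-1,0)$ that occur as values of the functions $\rho_f$. All
domains are $\{0,1\}$. Every symbol $f$ with $|E_f|\geq2$ gives one
constraint. Its positions are the sets $S$ such that
$\emptyset\neq S\subsetneq E_f$ and $\rho_f(S)<0$, and the position $S$
carries the variable $\rho_f(S)$. The relation has one tuple for each
$i\in E_f$, with $1$ at the positions $S$ that contain $i$ and $0$ at
the others. It is subdirect.

\begin{claim}
  \label{instance-suffices}
  If $I$ is solvable in $\var V$, then $\var V$ satisfies $\Sigma$.
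\end{claim}
Identify the free generators $0,1$ with $x,y$, and let $(a_v)$ be a
solution. For $|E_f|\geq2$, the relevant tuple of the solution is
generated by the tuples indexed by $E_f$. So there is a term $t_f$, in
the variables indexed by $E_f$, with $t_f[S]=a_{\rho_f(S)}$ for all
positions $S$. For $|E_f|=1$, let $t_f$ be the projection to the only
coordinate in $E_f$. Add dummy variables to give $t_f$ the arity of $f$.

Now $t_f[S]=x$ if $\rho_f(S)=-1$, and $t_f[S]=a_{\rho_f(S)}$ if
$-1<\rho_f(S)<0$. Complementing $S$ changes the sign of $\rho_f(S)$ and
exchanges $x$ with $y$ in $t_f[S]$. Therefore $t_f[S]$ is determined by
the number $\rho_f(S)$ alone, and the claim follows from (R4).

\medskip

It remains to examine the walks of $I$. The relation of a step from a
position $S$ to a position $T$ of the constraint of $f$ misses
\begin{align*}
  &(1,0)\text{ if and only if }S\subsetneq T,
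  &&(1,1)\text{ if and only if }S\cap T=\emptyset,\\
  &(0,1)\text{ if and only if }T\subsetneq S,
  &&(0,0)\text{ if and only if }S\cup T=E_f.
\end{align*}
The sets $S,T$ are distinct non-empty proper subsets of $E_f$, and they
are not complementary by (R2). So at most one pair is missing.

Suppose that a walk of length $\ell$ is not full. Then some initial
value $c_0$ does not reach both values at the end. By subdirectness, it
reaches exactly one value $c_j$ after $j$ steps, for each $j\leq\ell$.
The $j$-th step misses the pair $(c_{j-1},1-c_j)$. We call
$c_0,\ldots,c_\ell$ the \emph{forced values}.

\begin{proof}[Proof of sufficiency in Theorem~\ref{main}(i)]
Assume that $\rho$ is a ranking. Then no step misses $(0,0)$, because
$S\cup T=E_f$ would give
$$
0<\rho_f(E_f\setminus S)\leq\rho_f(T)<0.
$$
So a sequence of forced values consists of ones followed by zeros. A
step from $1$ to $1$ has $S\subsetneq T$, so the variable, as a number,
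strictly increases. In a step from $0$ to $0$ it strictly decreases. A
walk that is not full therefore has fewer than $2|V|$ steps. Thus $I$ is
mixing, and it is solvable by Lemma~\ref{lifting} and
Proposition~\ref{composition}.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem~\ref{main}(ii)]
Assume that $\var V$ is $q$-permutable, $q\geq2$.
By~\cite{HagemannMitschke}, every reflexive compatible binary relation
$\lambda$ on a member of $\var V$ satisfies
$\lambda^{-1}\subseteq\lambda^{q}$. Take $\kappa$ from
Lemma~\ref{twins}, and put $\ell=2|V|q\kappa$.

We first show that a walk of length $\ell$ that is not full in $I$ is
full in $I^*$. Some variable $v$ is visited at least $q\kappa+1$ times
with the same forced value $c$. This gives $q\kappa$ consecutive
subwalks from $v$ to $v$. The relation of each of them in $I$ contains
$(c,c)$. It also contains $(1-c,0)$ and $(1-c,1)$, because the only pair
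missed by the first step begins with $c$. So in $I^*$ its relation
contains the subuniverse $\lambda\leq\alg M_v^2$ generated by these
three pairs and $(\id,\id)$. The relation $\lambda$ is reflexive. Hence
$\lambda^q$ contains $\lambda\cup\lambda^{-1}$, and with it all the
generators of $\tau_v$. We get
$$
\lambda^{q\kappa}\supseteq\tau_v^\kappa=M_v\times M_v,
$$
so the walk is full in $I^*$.

Now take any walk of length $\ell\kappa|V|$. If one of its subwalks of
length $\ell$ is not full in $I$, then the walk is full in $I^*$ by what
we have just shown. Otherwise it is full in $I^*$ by
Lemma~\ref{lifting}. Thus $I^*$ is mixing, and
Proposition~\ref{composition} applies.
\end{proof}

\section{Counterexamples for conditions without a ranking}
\label{counterexamples}

We now prove that the criteria are necessary. As in Ol\v s\'ak's
counterexample to $(2+m)$-terms~\cite{Olsak}, the obstacle comes from
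averaging operations on the rationals. We combine several algebras with
the help of the following result.

\begin{theorem}[Freese and McKenzie \cite{FM}]
  \label{joins}
  Let $\var V_1,\var V_2$ be idempotent varieties of the same signature.
  If both are $SD(\vee)$, so is their join. If each is $q$-permutable
  for some $q$, so is their join.
\end{theorem}

To recognize congruence distributivity, we note that a ternary term $p$
with
\begin{equation}
  \label{jonsson}
  p(x,x,y)=p(x,y,x)=x,\qquad p(x,y,y)=p(y,x,x)
\end{equation}
yields the J\'onsson terms $x$, $p(x,y,z)$, $p(x,z,z)$, $p(z,y,x)$, $z$.

Let $\Sigma$ be a two-variable condition, and let $L$ be the sum of the
arities of its symbols. We use the signature of ternary symbols
$o_1,\ldots,o_L$. For a term $t$ in this signature and $j\in[L+1]$,
define a set $E_j(t)$ of indices of variables by $E_j(x_m)=\{m\}$ and
$$
E_j(o_i(t_1,t_2,t_3))=
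\begin{cases}
  E_j(t_1) & \text{if } i<j,\\
  E_j(t_1)\cup E_j(t_2)\cup E_j(t_3) & \text{if } i\geq j.
\end{cases}
$$
These sets are non-empty, and
$E_1(t)\supseteq E_2(t)\supseteq\cdots\supseteq E_{L+1}(t)$.

\begin{claim}
  \label{stable}
  Let a term $t_f$ of the appropriate arity be given for every symbol
  $f$ of $\Sigma$. Then there is $j\in[L]$ such that
  $E_j(t_f)=E_{j+1}(t_f)$ for all $f$.
\end{claim}
Indeed, the $L+1$ numbers $\sum_f|E_j(t_f)|$ form a non-increasing
sequence in $[L]$, so two consecutive ones are equal.

\begin{proof}[Proof of necessity in Theorem~\ref{main}(i)]
For $j\in[L]$, define algebras $\alg A_j$ on $\Q$ and $\alg B_j$ on
$\{-1,1\}$ by the following table, where $\operatorname{med}$ is the
median.
$$
\begin{array}{c|ccc}
  o_i(x,y,z) & i<j & i=j & i>j\\ \hline
  \alg A_j & x & (x+\operatorname{med}(x,y,z))/2 & (x+y+z)/3\\
  \alg B_j & x & \operatorname{med}(x,y,z) & \operatorname{med}(x,y,z)
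\end{array}
$$
The operation $o_j$ satisfies~\eqref{jonsson} in $\alg A_j$, and it is a
majority operation in $\alg B_j$. So each of these algebras generates an
idempotent congruence distributive variety. By Theorem~\ref{joins}, all
of them together generate an $SD(\vee)$ variety. Suppose that it
satisfies $\Sigma$ with terms $t_f$. Take $j$ from Claim~\ref{stable},
and put $E_f=E_j(t_f)=E_{j+1}(t_f)$.

All term operations of $\alg A_j$ and $\alg B_j$ are idempotent and
monotone, and they commute with $x\mapsto-x$. By induction on a term
$t$, both $t^{\alg A_j}$ and $t^{\alg B_j}$ depend only on the variables
in $E_j(t)$. Moreover, $t^{\alg A_j}$ is strictly increasing in every
variable in $E_{j+1}(t)$. This is because $o_i^{\alg A_j}$ is always
strictly increasing in its first argument, and for $i>j$ in all three.

Evaluate at $x=-1$, $y=1$, and put
$$
\rho_f(S)=\tfrac13\,t_f^{\alg A_j}[S]+\tfrac23\,t_f^{\alg B_j}[S].
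$$
The first summand lies in $[-1/3,1/3]$ and the second is $\pm2/3$, so
$\rho_f(S)$ is a non-zero number in $[-1,1]$. The rest of (R1)--(R3)
follows from the previous paragraph. Finally, (R4) holds because the
terms $t_f$ satisfy $\Sigma$ in both algebras.
\end{proof}

\begin{proof}[Proof of necessity in Theorem~\ref{main}(ii)]
This time we use algebras $\alg A'_j$ on $\{0,1\}$ and $\alg B'_j$ on
$\{-1,1\}$. Let $\delta$ be the discriminator, so $\delta(x,y,z)$ is $z$
if $x=y$, and $x$ otherwise.
$$
\begin{array}{c|ccc}
  o_i(x,y,z) & i<j & i=j & i>j\\ \hline
  \alg A'_j & x & x\vee(y\wedge\neg z) & x\vee y\vee z\\
  \alg B'_j & x & \delta(x,y,z) & \delta(x,y,z)
\end{array}
$$
The algebra $\alg B'_j$ generates a congruence distributive and
congruence permutable variety. In $\alg A'_j$, the term
$$
o_j(x,y,o_j(x,y,z))=x\vee(y\wedge z)
$$
satisfies~\eqref{jonsson}, and $o_j(x,z,y)$, $o_j(z,x,y)$ are
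Hagemann--Mitschke terms for 3-permutability. By Theorem~\ref{joins},
all these algebras together generate an $SD(\vee)$ variety that is
$q$-permutable for some $q$. Suppose that it satisfies $\Sigma$ with
terms $t_f$, and choose $j$ and $E_f$ as before.

By induction on $t$, the operation $t^{\alg A'_j}$ lies between the join
of the variables in $E_{j+1}(t)$ and the join of the variables in
$E_j(t)$. So $t_f^{\alg A'_j}$ is the join of the variables in $E_f$.
For an identity $f[S]=g[T]$ of $\Sigma$, the evaluations $(x,y)=(0,1)$
and $(x,y)=(1,0)$ show that
\begin{equation}
  \label{supports}
  S\cap E_f=\emptyset\iff T\cap E_g=\emptyset,\qquad
  E_f\subseteq S\iff E_g\subseteq T.
\end{equation}
The operation $t_f^{\alg B'_j}$ is idempotent, commutes with
$x\mapsto-x$, and depends only on the variables in $E_f$. Let
$\sigma_f(S)$ be the value of $t_f^{\alg B'_j}[S]$ at $x=-1$, $y=1$. Put
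$\rho_f(S)=\sigma_f(S)$ if $S\cap E_f$ is $\emptyset$ or $E_f$, and
$\rho_f(S)=\sigma_f(S)/2$ otherwise. Then (R4) follows
from~\eqref{supports} and the identities in $\alg B'_j$, and the other
requirements on a weak ranking are immediate.
\end{proof}

\section{Further work}
\label{further-work}

We have not decided whether $SD(\wedge)$ is characterized by a strong
Maltsev condition, which is the main question of~\cite{Olsak}.
Moorhead's preprint~\cite{Moorhead} announces a negative answer. It
defines varieties $\var W_l$ with 4-ary operations $s_0,\ldots,s_{2l+1}$,
and argues that no strong Maltsev condition implying $SD(\wedge)$ holds
in all of them. However, these varieties are $SD(\vee)$. If we write
$\alpha_i=s_i(z,y,x,x)$ and $\beta_i=s_i(z,x,y,x)$, their defining
identities show that
$$
x,\ x,\ \alpha_0,\ \alpha_1,\ \beta_1,\ \beta_2,\ \alpha_2,\ \alpha_3,\
\ldots,\ \alpha_{2l},\ \alpha_{2l+1},\ s_{2l+1}(z,y,y,y),\ z
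$$
is a chain as in Theorem~\ref{sd-terms}. By Corollary~\ref{symmetric},
every $\var W_l$ has $(3+3)$-terms.

The discrepancy lies in Lemma~3 of~\cite{Moorhead}, in the version
available to us. It asserts that certain equalities between values of
basic operations remain true when the arguments are replaced by free
generators. For $a=s_1(x,x,x,y)$, idempotence gives
$s_1(a,a,a,a)=s_1(x,x,x,y)$, and this equality is lost when $a,x,y$ are
free generators. So that argument does not decide the question either.

Theorem~\ref{main} bounds what can be true for $SD(\wedge)$, since a
two-variable condition valid in all $SD(\wedge)$ varieties must have a
ranking.

\begin{question}
  Does every $SD(\wedge)$ variety satisfy every two-variable condition
  that has a ranking?
\end{question}

A positive answer needs another idea, because Lemma~\ref{tree-lemma}
fails in the semilattice $(\{0,1\},\vee)$. To see this, take the
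infinite binary tree with the relation $a\leq b\vee c$ and the labeling
by zeros. A one at the root forces an infinite branch of ones.

For conditions with more variables, Theorem~\ref{mixing} gives only a
sufficient criterion. It does not cover instances in which arbitrarily
long walks preserve a partition of the domains, which the finite theory
allows.

\begin{question}
  Which linear Maltsev conditions in three or more variables hold in all
  $SD(\vee)$ varieties?
\end{question}

Finally, the varieties of Section~\ref{counterexamples} are only joins
of congruence distributive varieties, so they do not show that a ranking
is necessary in the distributive case.

\begin{question}
  Which two-variable conditions without a ranking hold in all congruence
  distributive varieties?
\end{question}

\begin{thebibliography}{99}

\bibitem{BK}
L.~Barto and M.~Kozik.
Constraint satisfaction problems solvable by local consistency methods.
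\emph{J. ACM} 61 (2014), article 3.

\bibitem{BKTV}
L.~Barto, M.~Kozik, J.~Tan and M.~Valeriote.
Sensitive instances of the constraint satisfaction problem.
arXiv:2005.00266.

\bibitem{Brady}
Z.~Brady.
Examples, counterexamples, and structure in bounded width algebras.
arXiv:1909.05901.

\bibitem{CR}
A.~Clay and D.~Rolfsen.
\emph{Ordered Groups and Topology}.
American Mathematical Society, 2016.

\bibitem{DMUZ}
N.~Dragani\'c, P.~Markovi\'c, V.~Uljarevi\'c and S.~Zahirovi\'c.
A characterization of idempotent strong Mal'cev conditions for
congruence meet-semidistributivity in locally finite varieties.
\emph{Algebra Universalis} 79 (2018).

\bibitem{FM}
R.~Freese and R.~McKenzie.
Maltsev families of varieties closed under join or Maltsev product.
\emph{Algebra Universalis} 77 (2017), 29--50.

\bibitem{HagemannMitschke}
J.~Hagemann and A.~Mitschke.
On $n$-permutable congruences.
\emph{Algebra Universalis} 3 (1973), 8--12.

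\bibitem{HM}
D.~Hobby and R.~McKenzie.
\emph{The Structure of Finite Algebras}.
Contemporary Mathematics 76, American Mathematical Society, 1988.

\bibitem{JMMM}
J.~Jovanovi\'c, P.~Markovi\'c, R.~McKenzie and M.~Moore.
Optimal strong Mal'cev conditions for congruence meet-semidistributivity
in locally finite varieties.
\emph{Algebra Universalis} 76 (2016), 305--325.

\bibitem{KK}
K.~Kearnes and E.~Kiss.
The shape of congruence lattices.
\emph{Mem. Amer. Math. Soc.} 222 (2013), no.~1046.

\bibitem{Kozik}
M.~Kozik.
Weak consistency notions for all the CSPs of bounded width.
In \emph{Proceedings of LICS 2016}, 633--641.

\bibitem{KKVW}
M.~Kozik, A.~Krokhin, M.~Valeriote and R.~Willard.
Characterizations of several Maltsev conditions.
\emph{Algebra Universalis} 73 (2015), 205--224.

\bibitem{MM}
M.~Mar\'oti and R.~McKenzie.
Existence theorems for weakly symmetric operations.
\emph{Algebra Universalis} 59 (2008), 463--489.

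\bibitem{Moorhead}
A.~Moorhead.
The class of congruence meet semidistributive varieties is not strong
Maltsev.
arXiv:2506.07881.

\bibitem{Weakest}
M.~Ol\v s\'ak.
The weakest nontrivial idempotent equations.
\emph{Bull. Lond. Math. Soc.} 49 (2017), 1028--1047.

\bibitem{Loop}
M.~Ol\v s\'ak.
Loop conditions with strongly connected graphs.
arXiv:1810.03177.

\bibitem{Olsak}
M.~Ol\v s\'ak.
Maltsev conditions for general congruence meet-semidistributive
algebras.
\emph{J. Symb. Log.} 86 (2021); arXiv:1810.03178.

\bibitem{Zhuk}
D.~Zhuk.
A simplified proof of the CSP Dichotomy Conjecture and XY-symmetric
operations.
arXiv:2404.01080.

\end{thebibliography}

\end{document}
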